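\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{jthm}{Theorem}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{A square-root bound for complete subvarieties of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete subvariety of a projectivized stratum of differentials on complex curves of genus $g$ has dimension at most $9\sqrt{g}$. This holds for $k$-differentials of every signature. The bounds previously available were linear in $g$. Along a stratum the Chern classes of the Hodge bundle are governed by Stirling's divergent series, and we show that its divergence is incompatible with semipositivity from degree about $\sqrt g$ onwards. We also extend a recent obstruction of Mullane from complete curves to complete subvarieties of dimension at most eight.
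\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $k$-differential on a compact Riemann surface determines a flat metric whose singularities lie at its zeroes and poles. If one fixes the orders of these singularities and ignores the scale, the resulting flat surfaces are the points of a quasi-projective variety. This paper is about the \textit{complete} subvarieties of that variety. They are the compact algebraic families in which the surface never degenerates and no two singularities ever meet.

Let $g\geq 2$ and $k\geq 1$, and let $\mu=(m_1,\ldots,m_n)$ be a tuple of integers with sum $k(2g-2)$. The \textit{projectivized stratum} of signature $\mu$ is
\begin{equation*}
\PP^k_g(\mu)=\Big\{(C,z_1,\ldots,z_n)\in \M_{g,n} \ \Big|\ \omega_C^{\otimes k}\cong \mathcal{O}_C\big(\textstyle\sum_i m_iz_i\big)\Big\}.
\end{equation*}
We work over $\mathbb{C}$ throughout. Our main result is:

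\begin{thm}\label{thm:main}
For every $g\geq 2$, every $k\geq 1$ and every signature $\mu$, a complete subvariety of $\PP^k_g(\mu)$ has dimension at most $9\sqrt{g}$.
\end{thm}

Gendron \cite{Gen} proved that there are no complete curves in strata of abelian differentials if the scale is retained. Chen \cite{ChenAff} proved that there are none in projectivized strata with a pole of order at least $k$ (see also \cite{ChenTah}). The remaining strata, which include all the holomorphic ones, are much less understood; the problem is discussed in \cite[\S6.2]{ChenYu}.

For these strata, the theorem of Diaz \cite{Diaz} gives the bound $g-1$. One can do better by finding a vanishing power of the tautological divisor class $\eta$, which is ample. Chen and Larson \cite{ChenLar} conjecture that, with a few exceptions, this happens in degree $\lfloor g/3\rfloor+1$. They also prove that for abelian strata with many simple zeroes it happens in no smaller degree. So vanishing of tautological classes cannot give a general bound that is sublinear in $g$, and to our knowledge Theorem \ref{thm:main} is the first such bound.

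The closest earlier result uses an inequality in place of a vanishing theorem. For a holomorphic signature $\mu$ of abelian differentials (that is, $k=1$ and all $m_i\geq 0$), put
\begin{equation*}
\kappa_\mu=\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}.
\end{equation*}

\begin{jthm}[Mullane \cite{Mul}]
Let $\mu$ be a partition of $2g-2$. If $\PP^1_g(\mu)$ contains a complete curve, then $\kappa_\mu>12$. In particular there is no such curve for $g\leq 5$.
\end{jthm}

Mullane's proof applies the semipositivity of the Hodge bundle to its first Chern class. We apply it to the higher Chern classes. Besides Theorem \ref{thm:main}, this gives the following, which is stronger in small genus.

\begin{thm}\label{thm:small}
Let $\mu$ be a holomorphic signature of abelian differentials, and suppose that $\PP^1_g(\mu)$ contains a complete subvariety of dimension $d$, where $1\leq d\leq 8$. Then $\kappa_\mu\geq 12d$, and the inequality is strict if $d\geq 3$. In particular there is no complete surface for $g\leq 8$, and for $g\leq 33$ every complete subvariety has dimension at most $(g-1)/4$.
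\end{thm}

We do not decide whether a stratum of large genus contains a complete \textit{curve}. That question remains open.

The proof of Theorem \ref{thm:main} starts from Chen's computation \cite{ChenTaut} of the kappa classes of a stratum, each of which is an explicit multiple of a power of $\eta$. By Mumford's formula, the power sums of the Chern roots of the Hodge bundle are then explicit multiples too, and because of the Bernoulli numbers they grow factorially. On the other hand, the Fulton--Lazarsfeld inequalities show that beyond degree $\sqrt{2g-2}$ the Chern classes grow at most exponentially, with a controlled rate. These two facts conflict in a degree of order $\sqrt g$. An outline is given in \S5 and the proof occupies \S6--10. In \S11 we prove Theorem \ref{thm:small}, give an application to collisions of zeroes, and show that $\sqrt g$ is the true limit of the inequalities we use.

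\section{Background}

This section collects the known results on which the proof depends. Cohomology is taken with real coefficients.

\subsection{Families of curves}

Let $X$ be a smooth projective variety. Let $\pi:\CC\to X$ be a family of smooth curves of genus $g\geq 2$ with pairwise disjoint sections $Z_1,\ldots,Z_n$. We use the same letter for a section and its class, and write
\begin{equation*}
K=c_1(\omega_\pi),\qquad \psi_i=K|_{Z_i},\qquad \kappa_j=\pi_*(K^{j+1}),\qquad E=\pi_*\omega_\pi .
\end{equation*}
Here $\psi_i$ is regarded as a class on $X$, and $Z_i|_{Z_i}=-\psi_i$ by adjunction. The rank $g$ bundle $E$ is the \textit{Hodge bundle}.

\begin{thm}\label{thm:pos}
In this situation:
\begin{enumerate}
\item \textup{(Arakelov \cite{Ara})} The class $K$ is nef on $\CC$. Hence so is each $\psi_i$ on $X$.
\item \textup{(Cornalba \cite{Cor})} The class $\pi_*\big((K+\sum_i Z_i)^2\big)$ is the pullback of an ample class on $\overline{\M}_{g,n}$.
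\item \textup{(Fujita \cite{Fuj})} The vector bundle $E$ is nef.
\end{enumerate}
\end{thm}

Statements (1) and (3) are usually given for a one-dimensional base. The general case follows, since nefness is tested on curves.

Let $B_j$ denote the Bernoulli numbers, so that $B_2=\frac16$, $B_4=-\frac1{30}$, $B_6=\frac1{42}$, $B_8=-\frac1{30}$, and $B_j=0$ for odd $j\geq 3$.

\begin{thm}[Mumford \cite{Mum}]\label{thm:mum}
For $j\geq 1$, the sum of the $j$-th powers of the Chern roots of $E$ is
\begin{equation*}
j!\,\mathrm{ch}_j(E)=\frac{B_{j+1}}{j+1}\,\kappa_j .
\end{equation*}
\end{thm}

The size of these coefficients is given by Euler's formula
\begin{equation}\label{eq:euler}
\lvert B_{j+1}\rvert=\frac{2\,\zeta(j+1)\,(j+1)!}{(2\pi)^{j+1}}\qquad (j \text{ odd}).
\end{equation}

\subsection{Schur polynomials of nef bundles}

For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_s)$ and a vector bundle $V$, put
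\begin{equation*}
s_\lambda(V)=\det\big(c_{\lambda_a-a+b}(V)\big)_{1\leq a,b\leq s}.
\end{equation*}

\begin{thm}[\cite{FL}, {\cite[Theorem 2.5]{DPS}}]\label{thm:FL}
Let $V$ be a nef vector bundle and $\xi$ a nef divisor class on a smooth projective variety $X$ of dimension $d$. If $\lvert\lambda\rvert\leq d$, then
\begin{equation*}
\int_X s_\lambda(V)\,\xi^{d-\lvert\lambda\rvert}\geq 0 .
\end{equation*}
\end{thm}

The references treat an ample class $\xi$, and the nef case is a limit of that one. If $\lambda_1$ exceeds the rank, then $s_\lambda(V)=0$. We need three kinds of partitions:
\begin{equation*}
s_{(i)}=c_i,\qquad s_{(i,l)}=c_ic_l-c_{i+1}c_{l-1},\qquad \sum_{j\geq 0} s_{(1^j)}(V)=c(V^\vee)^{-1}.
\end{equation*}

\subsection{The linear bound}

\begin{lem}\label{lem:diaz}
A complete subvariety of $\M_{g,n}$, where $g\geq 2$ and $n\geq 1$, has dimension at most $g-1$.
\end{lem}
\begin{proof}
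A curve with one point removed is affine, so the fibres of $\M_{g,n}\to\M_{g,1}$ contain no complete curves. The fibres of $\M_{g,1}\to\M_g$ have dimension one. By Diaz \cite{Diaz}, a complete subvariety of $\M_g$ has dimension at most $g-2$.
\end{proof}

\section{Preliminaries}

Here we replace a complete subvariety by a family over a smooth base, and define the numbers that will describe its characteristic classes. We set
\begin{equation*}
x_i=1+\frac{m_i}{k},\qquad\text{so that}\qquad \sum_{i=1}^n x_i=2g-2+n .
\end{equation*}
When $x_i>0$, the flat metric has cone angle $2\pi x_i$ at $z_i$.

\subsection{Test families}

\begin{defn}[Test family]\label{defn:test}
A \textit{test family} of dimension $d$ is a family $\pi:\CC\to X$ as in \S2.1, with $X$ irreducible of dimension $d$, such that the map $X\to\M_{g,n}$ is generically finite onto its image and
\begin{equation}\label{eq:rel}
K=\pi^*\eta+\sum_{i=1}^n (x_i-1)Z_i
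\end{equation}
for some class $\eta\in H^2(X)$.
\end{defn}

\begin{lem}\label{lem:test}
If $\PP^k_g(\mu)$ contains a complete subvariety of dimension at least $d\geq1$, then there is a test family of dimension $d$. It can be chosen so that
\begin{equation}\label{eq:L}
\omega_\pi^{\otimes k}\cong\pi^*L\otimes\mathcal{O}\big(\textstyle\sum_i m_iZ_i\big)
\end{equation}
for a line bundle $L$ on $X$ with $c_1(L)=k\eta$.
\end{lem}
\begin{proof}
The subvariety is projective, so hyperplane sections give an irreducible complete subvariety of dimension exactly $d$. Take a component of its preimage in the fine moduli space of pointed curves with level $3$ structure. Let $X$ be a projective resolution of this component, and pull back the universal curve. The line bundle $\omega_\pi^{\otimes k}(-\sum m_iZ_i)$ is trivial on every fibre, so by the seesaw theorem it is pulled back from $X$. This is (\ref{eq:L}), and (\ref{eq:rel}) follows by taking first Chern classes.
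\end{proof}

\subsection{The numbers attached to a signature}

Suppose that all $x_i>0$; we shall see in \S6 that this is the only case to consider.

\begin{defn}\label{defn:numbers}
For real $u$ put
\begin{equation*}
w(u)=2g-2+\sum_{i=1}^n\big(1-x_i^{-u}\big).
\end{equation*}
For integers $j\geq 1$ put
\begin{equation*}
p_j=\frac{B_{j+1}}{j+1}\,w(j).
\end{equation*}
The \textit{Chern numbers} $\gamma_0=1,\gamma_1,\gamma_2,\ldots$ of the signature are defined by the identity of formal power series
\begin{equation}\label{eq:gamma}
\gamma(t)=\sum_{j\geq 0}\gamma_jt^j=\exp\Big(\sum_{j\geq 1}\frac{p_j}{j}t^j\Big).
\end{equation}
\end{defn}

\begin{lem}\label{lem:concave}
The function $w$ is concave, with $w(-1)=0$ and $w(0)=2g-2$. Hence $w(u)/(u+1)$ is non-increasing for $u>-1$, and in particular
\begin{equation*}
w(u)\leq (u+1)(2g-2)\qquad (u\geq 0).
\end{equation*}
\end{lem}
\begin{proof}
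Each function $-x_i^{-u}$ is concave, and $w(-1)=2g-2+n-\sum x_i=0$. The quotient $w(u)/(u+1)$ is the slope of the chord of the graph from $-1$ to $u$.
\end{proof}

\begin{lem}[Newton identities]\label{lem:newton}
For $j\geq 1$,
\begin{align}
j\gamma_j&=\sum_{i=1}^j p_i\,\gamma_{j-i},\label{eq:N1}\\
p_j&=\sum_{i=1}^j(-1)^{j-i}\,i\,\gamma_i\gamma_{j-i}.\label{eq:N2}
\end{align}
\end{lem}
\begin{proof}
Differentiating (\ref{eq:gamma}) gives $t\gamma'(t)=\gamma(t)\sum_j p_jt^j$, which is (\ref{eq:N1}). Since $p_j=0$ for even $j$, we have $\gamma(t)\gamma(-t)=1$. Therefore $\sum_j p_jt^j=t\gamma'(t)\gamma(-t)$, which is (\ref{eq:N2}).
\end{proof}

\section{Examples}

\textit{Example 1.} For a holomorphic signature of abelian differentials, $w(1)=\kappa_\mu$ and $\gamma_1=\kappa_\mu/12$. For the minimal stratum $\mu=(2g-2)$ we have $w(j)=2g-1-(2g-1)^{-j}$.

\medskip

\textit{Example 2.} For the principal stratum $\mu=(1,\ldots,1)$ we have $w(j)=(2g-2)(2-2^{-j})$, and
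\begin{equation*}
\gamma_1=\frac{g-1}{4},\qquad \gamma_2=\frac{(g-1)^2}{32},\qquad \gamma_3=\frac{(g-1)^3}{384}-\frac{g-1}{96}.
\end{equation*}
The second term of $\gamma_3$ comes from $B_4$. It is the first correction to the sequence $\gamma_1^j/j!$, and for large $g$ it is negligible.

\medskip

\textit{Example 3.} Let $J(t)=\sum_{j\geq 1}\frac{B_{j+1}}{j(j+1)}t^j$ be the series in Stirling's expansion of $\log\Gamma(1/t)$. For any signature,
\begin{equation*}
\gamma(t)=\exp\Big((2g-2+n)J(t)-\sum_i J(t/x_i)\Big).
\end{equation*}
In the two examples above, $\lvert p_j\rvert$ is of size $g\cdot j!/(2\pi)^j$ for odd $j$. This overtakes $\gamma_1^j/j!$ when $j^2$ is a large multiple of $g$, which is the source of the square root in Theorem \ref{thm:main}.

\section{Outline of the proof}

For $g\leq 82$ the theorem will follow from Lemma \ref{lem:diaz}. For $g\geq 83$ we fix the notation
\begin{equation}\label{eq:par}
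r=\sqrt{2g-2}>12.8,\qquad N=\lfloor r\rfloor,\qquad \tau=\frac5r,\qquad D=\Big\lceil\frac{25r}{4}\Big\rceil,
\end{equation}
and show that there is no test family of dimension $D$.

\medskip

\textbf{Step 1.} \textit{(The Hodge bundle of a test family)} The class $\eta$ is nef and has positive top power, and $c_j(E)=\gamma_j\eta^j$.

\medskip

\textbf{Step 2.} \textit{(Inequalities)} The positivity of $K$ and of $E$ becomes a list of inequalities for the numbers $w(j)$ and $\gamma_j$.

\medskip

\textbf{Step 3.} \textit{(Bounding the Chern numbers)} The sequence $\gamma_i\tau^i$ must decrease somewhere before the index $N$, and by Step 2 it cannot increase afterwards. So an estimate which holds for the first $N$ terms by direct computation persists up to the index $D-N+1$.

\medskip

\textbf{Step 4.} \textit{(A power sum that is too large)} By (\ref{eq:N2}), Step 3 bounds $p_j$ for $j\leq D-N+1$. At the end of this range the bound contradicts Euler's formula.

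\section{Step 1: The Hodge bundle of a test family}

The computations in this section are due to Chen \cite{ChenAff,ChenTaut}. We include them because they are short. Fix a test family of dimension $d\geq 1$, and put $\widetilde K=K+\sum_iZ_i$.

\begin{lem}\label{lem:eta}
The class $\eta$ is nef and $\int_X\eta^d>0$. Moreover, $x_i>0$ and $\psi_i=\eta/x_i$ for every $i$.
\end{lem}
\begin{proof}
By adjunction and disjointness of the sections, $\widetilde K$ restricts to zero on each $Z_i$. By (\ref{eq:rel}),
\begin{equation*}
\widetilde K=\pi^*\eta+\sum_i x_iZ_i .
\end{equation*}
Restricting this to $Z_i$ gives $\eta=x_i\psi_i$. Multiplying it by $\widetilde K$ gives $\widetilde K^2=\pi^*\eta\cdot\widetilde K$, and so
\begin{equation}\label{eq:Klog}
\pi_*\big(\widetilde K^{j+1}\big)=(2g-2+n)\,\eta^j\qquad (j\geq 0).
\end{equation}
Take $j=1$. By Theorem \ref{thm:pos}(2), $\eta$ is the pullback of an ample class under a generically finite map, which proves the first statement.

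Finally, $0<\int_X\eta^d=x_i\int_X\psi_i\eta^{d-1}$. The last integral is non-negative because $\psi_i$ and $\eta$ are nef. Hence $x_i>0$.
\end{proof}

\begin{prop}\label{prop:chern}
For every $j\geq 0$ we have $\kappa_j=w(j)\eta^j$ and $c_j(E)=\gamma_j\eta^j$.
\end{prop}
\begin{proof}
We have $K=\widetilde K-\sum Z_i$, and the product of any two different classes among $\widetilde K,Z_1,\ldots,Z_n$ is zero. Thus
\begin{equation*}
K^{j+1}=\widetilde K^{j+1}+\sum_i(-Z_i)^{j+1}.
\end{equation*}
Now $\pi_*\big((-Z_i)^{j+1}\big)=-\psi_i^j=-x_i^{-j}\eta^j$. Together with (\ref{eq:Klog}) this gives $\kappa_j=w(j)\eta^j$.

By Theorem \ref{thm:mum}, the $j$-th power sum of the Chern roots of $E$ is $p_j\eta^j$ for $j\geq1$. Therefore
\begin{equation*}
c(E)=\exp\Big(\sum_{j\geq 1}(-1)^{j-1}\frac{p_j}{j}\eta^j\Big).
\end{equation*}
Only odd $j$ contribute, so this equals $\gamma(\eta)$.
\end{proof}

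\section{Step 2: Inequalities}

\begin{prop}\label{prop:ineq}
If there is a test family of dimension $d\geq 1$, then:
\begin{enumerate}
\item $(1-j/d)(2g-2)\leq w(j)\leq (j+1)(2g-2)$ for $0\leq j\leq d$;
\item $\gamma_i\geq 0$ for $0\leq i\leq d$;
\item $\gamma_{i+1}\gamma_{l-1}\leq\gamma_i\gamma_l$ whenever $1\leq l\leq i$ and $i+l\leq d$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $K$ is nef,
\begin{equation*}
w(d)\int_X\eta^d=\int_\CC K^{d+1}\geq 0 .
\end{equation*}
So $w(d)\geq 0$. As $w$ is concave and $w(0)=2g-2$, the lower bound in (1) follows. The upper bound is in Lemma \ref{lem:concave}.

For (2) and (3), apply Theorem \ref{thm:FL} with $V=E$ and $\xi=\eta$ to the partitions $(i)$ and $(i,l)$. Then use Proposition \ref{prop:chern} and divide by $\int_X\eta^d>0$.
\end{proof}

From here on the argument is elementary, and uses nothing about the family except these inequalities.

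\section{Step 3: Bounding the Chern numbers}

In this section and the next we assume that $g\geq 83$ and that there is a test family of dimension $D$, with the notation (\ref{eq:par}). Put
\begin{equation*}
b_i=\gamma_i\tau^i,\qquad M=\exp\Big(\frac{5r}{6}+\frac16\Big).
\end{equation*}
By Proposition \ref{prop:ineq}, $b_i\geq 0$ for $i\leq D$, and $0\leq w(i)\leq (i+1)r^2$ for $i\leq N$. The latter is the hypothesis of Lemma \ref{lem:tail} in the Appendix, which gives
\begin{equation}\label{eq:tail}
\lvert p_1\rvert\tau\leq\frac{5r}{6},\qquad \sum_{3\leq i\leq N}\lvert p_i\rvert\tau^i<\frac12 .
\end{equation}
Recall also that $p_2=0$.

\begin{lem}\label{lem:first}
$b_i\leq M$ for $0\leq i\leq N$.
\end{lem}
\begin{proof}
For $i\leq N$, the number $\gamma_i$ is the coefficient of $t^i$ in the series $\exp\big(\sum_{l\leq N}p_lt^l/l\big)$. Replacing each $p_l$ by $\lvert p_l\rvert$ gives a series that dominates this one coefficient by coefficient. Evaluating it at $t=\tau$, we obtain
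\begin{equation*}
b_i\leq\exp\Big(\sum_{l\leq N}\frac{\lvert p_l\rvert\tau^l}{l}\Big)\leq \exp\Big(\frac{5r}{6}+\frac13\cdot\frac12\Big)=M .\qedhere
\end{equation*}
\end{proof}

\begin{lem}[A descent]\label{lem:descent}
There is an index $l$ with $1\leq l\leq N$ and $b_l<b_{l-1}$.
\end{lem}
\begin{proof}
Otherwise $1=b_0\leq b_1\leq\cdots\leq b_N$. Multiply (\ref{eq:N1}), for $j=N$, by $\tau^N$ and use (\ref{eq:tail}):
\begin{equation*}
Nb_N=\sum_{i=1}^N p_i\tau^i\,b_{N-i}\leq\Big(\frac{5r}{6}+\frac12\Big)b_N .
\end{equation*}
Hence $r-1<N\leq 5r/6+1/2$. This forces $r<9$, contrary to (\ref{eq:par}).
\end{proof}

\begin{prop}\label{prop:bound}
$0\leq b_i\leq M$ for $0\leq i\leq D-N+1$.
\end{prop}
\begin{proof}
Take $l$ as in Lemma \ref{lem:descent}, so that $b_{l-1}>b_l\geq 0$. If $l\leq i\leq D-N$, then $i+l\leq D$. Multiplying Proposition \ref{prop:ineq}(3) by $\tau^{i+l}$ gives
\begin{equation*}
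b_{i+1}b_{l-1}\leq b_ib_l\leq b_ib_{l-1},
\end{equation*}
and so $b_{i+1}\leq b_i$. Thus $b_i\leq b_l$ for $l\leq i\leq D-N+1$. Since $l\leq N$, Lemma \ref{lem:first} finishes the proof.
\end{proof}

\section{Step 4: A power sum that is too large}

Let $j$ be whichever of $D-N$ and $D-N+1$ is odd. From $25r/4\leq D<25r/4+1$ and $r-1<N\leq r$ we get
\begin{equation}\label{eq:j}
j\geq\frac{21r}{4},\qquad j+1<\frac{21r}{4}+4<6r,\qquad D-j\geq N-1>r-2 .
\end{equation}
We estimate $\lvert p_j\rvert\tau^j$ from both sides.

\begin{lem}\label{lem:upper}
$\lvert p_j\rvert\tau^j\leq 18r^2\exp\big(\frac{5r}{3}+\frac13\big)$.
\end{lem}
\begin{proof}
By (\ref{eq:N2}), Proposition \ref{prop:bound} and (\ref{eq:j}),
\begin{equation*}
\lvert p_j\rvert\tau^j\leq\sum_{i=1}^j i\,b_ib_{j-i}\leq\frac{j(j+1)}{2}M^2\leq 18r^2M^2 .\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:lower}
$\lvert p_j\rvert\tau^j\geq\dfrac{5r^2}{2\pi}\Big(\dfrac32\Big)^{21r/4}$.
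\end{lem}
\begin{proof}
By Proposition \ref{prop:ineq}(1) and (\ref{eq:j}),
\begin{equation*}
w(j)\geq r^2\,\frac{D-j}{D}\geq r^2\,\frac{r-2}{25r/4+1}\geq\frac{r^2}{8},
\end{equation*}
where the last inequality holds for all $r\geq 10$. Euler's formula (\ref{eq:euler}) and Stirling's inequality $j!\geq\sqrt{2\pi j}\,(j/e)^j$ now give
\begin{equation*}
\lvert p_j\rvert\tau^j\geq\frac{w(j)}{\pi}\,j!\Big(\frac{\tau}{2\pi}\Big)^j\geq\frac{r^2}{8\pi}\sqrt{2\pi j}\,\Big(\frac{j\tau}{2\pi e}\Big)^j .
\end{equation*}
Here $j\geq 21r/4>67$, so $\sqrt{2\pi j}>20$. Also $j\tau\geq 105/4=26.25$, while $3\pi e<25.7$, so $j\tau/(2\pi e)>3/2$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:none}
For $g\geq 83$ there is no test family of dimension $D$.
\end{prop}
\begin{proof}
If there were, Lemmas \ref{lem:upper} and \ref{lem:lower} would give
\begin{equation*}
\exp\Big(\Big(\frac{21}{4}\log\frac32-\frac53\Big)r\Big)\leq\frac{36\pi}{5}\,e^{1/3}<32 .
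\end{equation*}
But $\frac{21}{4}\log\frac32-\frac53>0.46$ and $r>12.8$, so the left side exceeds $e^{5.8}>300$.
\end{proof}

\section{Summary of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y\subset\PP^k_g(\mu)$ be a complete subvariety. If $g\leq 82$, then $\dim Y\leq g-1\leq 9\sqrt g$ by Lemma \ref{lem:diaz}. If $g\geq 83$, then Lemma \ref{lem:test} and Proposition \ref{prop:none} show that $\dim Y\leq D-1$. Hence
\begin{equation*}
\dim Y<\frac{25}{4}\sqrt{2g-2}<9\sqrt g .\qedhere
\end{equation*}
\end{proof}

\textit{Remark.} Steps 1--4 use only the cohomological relation (\ref{eq:rel}), and never use that the $x_i$ are rational. The bound therefore holds for the dimension of any test family with real weights $x_i$.

\section{Applications and questions}

\subsection{Small dimensions}

For holomorphic abelian differentials the Hodge bundle has a distinguished line subbundle. As in \cite{Mul}, the quotient gives further inequalities.

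\begin{proof}[Proof of Theorem \ref{thm:small}]
Take a test family of dimension $d$ as in Lemma \ref{lem:test}. Since $k=1$ and all $m_i\geq 0$, the isomorphism (\ref{eq:L}) gives a map $\pi^*L\to\omega_\pi$ that does not vanish identically on any fibre. So $L$ is a line subbundle of $E$, and $Q=E/L$ is nef, being a quotient of a nef bundle. We have
\begin{equation*}
c(Q^\vee)^{-1}=\frac{1-\eta}{\gamma(-\eta)}=(1-\eta)\gamma(\eta).
\end{equation*}
Thus $s_{(1^j)}(Q)=(\gamma_j-\gamma_{j-1})\eta^j$, and Theorem \ref{thm:FL} gives
\begin{equation}\label{eq:mono}
1=\gamma_0\leq\gamma_1\leq\cdots\leq\gamma_d .
\end{equation}
Put $\gamma_i=0$ for $i<0$. Since $d\leq 8$, the identity (\ref{eq:N1}) reads
\begin{equation*}
d\gamma_d=\frac{\kappa_\mu}{12}\gamma_{d-1}-\frac{w(3)}{120}\gamma_{d-3}+\frac{w(5)}{252}\gamma_{d-5}-\frac{w(7)}{240}\gamma_{d-7}.
\end{equation*}
As all $x_i\geq 1$, the numbers $w(3)$ and $w(7)$ are positive. By Lemma \ref{lem:concave}, $w(5)\leq\frac32w(3)$, so that $w(5)/252<w(3)/120$. In view of (\ref{eq:mono}), the last three terms have a non-positive sum, and a negative sum if $d\geq 3$. Hence
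\begin{equation*}
d\gamma_d\leq\frac{\kappa_\mu}{12}\gamma_{d-1}\leq\frac{\kappa_\mu}{12}\gamma_d,
\end{equation*}
and the first inequality is strict if $d\geq 3$. This proves the first statement.

For the rest, note that $m/(m+1)\leq m/2$ for every integer $m\geq 0$, so $\kappa_\mu\leq 3g-3$. A complete subvariety of dimension $d\leq 8$ therefore has $d\leq (g-1)/4$, and a complete surface requires $g\geq 9$. A complete subvariety of larger dimension contains one of dimension $8$. This requires $3g-3>96$, that is, $g\geq 34$.
\end{proof}

\subsection{Collisions of zeroes}

Let $\PP^k_g\to\M_g$ be the bundle of all non-zero holomorphic $k$-differentials up to scale. In a large complete family the zeroes must collide many times over:

\begin{cor}
Let $Y\subset\PP^k_g$ be an irreducible complete subvariety whose general member has $n$ distinct zeroes. Then some member of $Y$ has at most $n-\dim Y+9\sqrt g$ distinct zeroes.
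\end{cor}
\begin{proof}
We use induction on $\dim Y$. The statement is clear if $\dim Y\leq 9\sqrt g$, so suppose that the dimension is larger. Pass to an irreducible finite cover $Y'$ carrying a family of curves with $n$ generically distinct sections $\sigma_i$, such that every member has divisor $\sum m_i\sigma_i$.

If the sections were disjoint, $Y'$ would map to a stratum with finite fibres, contradicting Theorem \ref{thm:main}. So for some $i\neq l$ the locus $\{\sigma_i=\sigma_l\}$ is a non-empty Cartier divisor on $Y'$. The image in $Y$ of one of its components is complete and has dimension $\dim Y-1$, and its members have at most $n-1$ distinct zeroes. Apply the inductive hypothesis to this image.
\end{proof}

\subsection{The limit of the method}

We used only partitions with one or two rows. The other Schur polynomials of $E$ could improve the constant $9$, but they cannot improve the exponent. Write $s_\lambda(\gamma)=\det(\gamma_{\lambda_a-a+b})$.

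\begin{prop}
Let $g\geq 83$ and let all $m_i\geq 0$. Then $s_\lambda(\gamma)>0$ for every partition $\lambda$ with $\lvert\lambda\rvert\leq\frac{5}{12}\sqrt{2g-2}$.
\end{prop}
\begin{proof}
Let $j=\lvert\lambda\rvert$, so that $j\leq N$. Here $r^2\leq w(i)\leq(i+1)r^2$ for all $i\geq 0$. Hence Lemma \ref{lem:tail} applies, and $j/p_1\leq 12j/r^2\leq\tau$.

Frobenius' formula \cite[I.7]{Mac} gives $s_\lambda(\gamma)=\sum_\rho\chi(\rho)\,p_\rho/z_\rho$. The sum is over the cycle types $\rho$ in the symmetric group $S_j$, the number $z_\rho$ is the order of the centralizer, $p_\rho=\prod p_{\rho_a}$, and $\chi$ is an irreducible character. Let $f$ be its degree. Separating the identity from the other classes and using $\lvert\chi(\rho)\rvert\leq f$, we get
\begin{equation*}
s_\lambda(\gamma)\geq f\Big(\frac{2p_1^j}{j!}-[t^j]\,e^{p_1t+R(t)}\Big),\qquad R(t)=\sum_{3\leq i\leq N}\frac{\lvert p_i\rvert}{i}t^i .
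\end{equation*}
Since $j!/(j-q)!\leq j^q$,
\begin{equation*}
[t^j]\,e^{p_1t+R(t)}=\sum_{q=0}^j\frac{p_1^{j-q}}{(j-q)!}\,[t^q]e^{R(t)}\leq\frac{p_1^j}{j!}\,e^{R(j/p_1)} .
\end{equation*}
Finally $e^{R(j/p_1)}\leq e^{R(\tau)}\leq e^{1/6}<2$.
\end{proof}

Further progress on the following question will therefore need more than the Schur inequalities for $E$.

\begin{ques}
Is the dimension of a complete subvariety of $\PP^k_g(\mu)$ bounded independently of $g$? Is it always zero?
\end{ques}

Our proof uses characteristic zero, notably through Fujita's theorem, so one can also ask:

\begin{ques}
Does a sublinear bound hold in positive characteristic?
\end{ques}

\appendix
\section{An estimate for the first power sums}

We prove here the estimate used in \S8 and \S11.3.

\begin{lem}\label{lem:tail}
Let $r\geq 12.8$, $N=\lfloor r\rfloor$ and $\tau=5/r$. Suppose that $0\leq w(i)\leq(i+1)r^2$ for $1\leq i\leq N$. Then
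\begin{equation*}
\lvert p_1\rvert\tau\leq\frac{5r}{6}\qquad\text{and}\qquad\sum_{3\leq i\leq N}\lvert p_i\rvert\tau^i<\frac12 .
\end{equation*}
\end{lem}
\begin{proof}
For $1\leq i\leq N$ the hypothesis gives $\lvert p_i\rvert\tau^i\leq v_i$, where $v_i=\lvert B_{i+1}\rvert r^2\tau^i$. The terms with even $i$ vanish, and
\begin{equation*}
v_1=\frac{5r}{6},\qquad v_3=\frac{25}{6r}<0.33,\qquad v_5=\frac{3125}{42r^3}<0.036 .
\end{equation*}
Let $i$ be odd with $i+2\leq N$. By (\ref{eq:euler}), and because $\zeta$ is decreasing on $(1,\infty)$,
\begin{equation*}
\frac{v_{i+2}}{v_i}\leq\frac{(i+2)(i+3)\tau^2}{4\pi^2}\leq\frac{25}{4\pi^2}\Big(1+\frac1r\Big)<0.7 .
\end{equation*}
The sum is therefore less than $0.33+0.036/0.3=0.45$.
\end{proof}

\end{document}
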